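# The optimal range of periodicity for hermitian K-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berrick, Karoubi and Østvær proved that if the mod $2^\nu$ K-groups of a ring with involution containing $1/2$ are Bott periodic from degree $d$ on, then its hermitian K-groups are periodic from about degree $d+2^{\nu-1}$ on. We determine the optimal bound. It is $d+f(\nu)$, where $f(\nu)$ is the $\nu$-th positive integer congruent to $0,4,5$ or $6$ modulo $8$, so that $2\nu\le f(\nu)\le 2\nu+2$. The underlying splitting theorem holds for every Poincaré $\infty$-category, without inverting $2$. For every $\nu$ we construct a real algebra with involution for which periodicity fails in degree $d+f(\nu)-1$.

## 1. Introduction

Throughout, $m=2^\nu$ with $\nu\ge1$, and $p=\max(8,2^{\nu-1})$. For a spectrum $X$ write $X/m=X\otimes\mathbb S/m$. Fix an Adams map $v\colon\Sigma^p\mathbb S/m\to\mathbb S/m$, that is, a map inducing an isomorphism on complex K-theory. As in [BKO, §1], the Bott map in K-theory and the positive Bott map in hermitian K-theory are induced by $v$. Our hypothesis on a ring or category is

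$$(\mathrm H_d)\qquad v\colon K_n(-;\mathbb Z/m)\to K_{n+p}(-;\mathbb Z/m)\ \text{ is an isomorphism for all } n\ge d .$$

### Known results

Put $q=p$, except that $q=16$ when $m=16$. The main theorem of Berrick, Karoubi and Østvær is the following.

**Theorem** ([BKO, Theorems 0.3 and 0.4]). *Let $A$ be a ring with involution that contains $1/2$ and satisfies $(\mathrm H_d)$. Let $\varepsilon=\pm1$, and write $\overline{KQ}_n={}_\varepsilon KQ_n(A;\mathbb Z/m)$. For $n\ge d$ there is an exact sequence*

$$\overline{KQ}_{n+1}\xrightarrow{\theta^+}\varinjlim_s\overline{KQ}_{n+1+ps}\to\varprojlim_s\overline{KQ}_{n+ps}\xrightarrow{\theta^-}\overline{KQ}_n\xrightarrow{\theta^+}\varinjlim_s\overline{KQ}_{n+ps},\tag{1}$$

*where the colimits are along the positive Bott map and the limit is along the negative Bott map. For $n\ge d+q-1$ the sequence*

$$0\to\varprojlim_s\overline{KQ}_{n+ps}\to\overline{KQ}_n\to\varinjlim_s\overline{KQ}_{n+ps}\to0\tag{2}$$

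*is split exact, and $\overline{KQ}_n\cong\overline{KQ}_{n+p}$.*

The same authors later shortened the period in favourable cases [BKO2]. Other progress concerns the map $GW\to K^{hC_2}$ from hermitian K-theory to the homotopy fixed points of K-theory.

* This map is a $2$-adic equivalence for fields of characteristic $\neq2$ and finite virtual cohomological $2$-dimension, and for a large class of $\mathbb Z[1/2]$-schemes (Hu–Kriz–Ormsby [HKO], Berrick–Karoubi–Schlichting–Østvær [BKSO]). Calmès et al. proved the corresponding result for Dedekind rings in number fields [C3]. When the map is a $2$-adic equivalence, periodicity starts in degree $d$.
* For every ring with involution it is a $K(1)$-local equivalence at the prime $2$ (Land [La]; see also Levin [Le]). This gives no range of degrees.

To my knowledge, $d+q-1$ has remained the best bound for general rings, and no example was known showing that the bound must depend on $m$.

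### New results

Let $f(\nu)$ be the $\nu$-th positive integer congruent to $0,4,5$ or $6$ modulo $8$. Explicitly,

$$f(\nu)=\begin{cases}2\nu&\nu\equiv0,3\pmod4,\\ 2\nu+2&\nu\equiv1\pmod 4,\\ 2\nu+1&\nu\equiv2\pmod 4.\end{cases}$$

This is smaller than $q-1$ for every $\nu$. It grows logarithmically in $m$, whereas $q-1$ grows linearly.

| $\nu$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $q-1$ | 7 | 7 | 7 | 15 | 15 | 31 | 63 | 127 | 255 | 511 |
| $f(\nu)$ | 4 | 5 | 6 | 8 | 12 | 13 | 14 | 16 | 20 | 21 |

For a Poincaré $\infty$-category $\mathcal C$, let $K$ be its non-connective K-theory with the duality action of $C_2$, and let $GW$ be its Karoubi–Grothendieck–Witt spectrum. Put

$$\Phi=\operatorname{fib}(GW\to K^{hC_2}),\qquad E=(L_{K(1)}K)/m .$$

Let $\theta_n\colon GW_n(\mathcal C;\mathbb Z/m)\to\pi_nE^{hC_2}$ be the natural map. Call $\mathcal C$ *$4$-periodic* if it is equivalent to the fourfold shift $\mathcal C^{[4]}$ of its Poincaré structure.

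**Theorem A.** *Let $\mathcal C$ be a Poincaré $\infty$-category satisfying $(\mathrm H_d)$, and put $N=d+f(\nu)$.*

1. *For $n\ge N$ the sequence*
$$0\to\pi_n(\Phi/m)\to GW_n(\mathcal C;\mathbb Z/m)\xrightarrow{\theta_n}\pi_nE^{hC_2}\to0$$
*is exact and naturally split.*
2. *If $\mathcal C$ is $4$-periodic, then $\Sigma^p\tau_{\ge N}(GW/m)\simeq\tau_{\ge N+p}(GW/m)$. In particular $GW_n(\mathcal C;\mathbb Z/m)\cong GW_{n+p}(\mathcal C;\mathbb Z/m)$ for $n\ge N$.*
3. *For $1\le i\le\nu$ and $n\ge d+f(i)$, the cokernel of $\theta_n$ is killed by $2^{\nu-i}$.*

**Corollary B.** *Let $A$ be any ring with involution satisfying $(\mathrm H_d)$, let $\varepsilon=\pm1$, and let $n\ge d+f(\nu)$.*

1. *If $1/2\in A$, then (2) is split exact and ${}_\varepsilon KQ_n(A;\mathbb Z/m)\cong{}_\varepsilon KQ_{n+p}(A;\mathbb Z/m)$.*
2. *Without assuming $1/2\in A$, the mod $m$ Grothendieck–Witt groups of homotopy $\varepsilon$-symmetric forms in degrees $n$ and $n+p$ are isomorphic. The same holds for homotopy $\varepsilon$-quadratic forms.*
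3. *If $A$ is coherent of finite global dimension $g$, the same holds for classical $\varepsilon$-hermitian forms when also $n\ge\max(1,g)$, and for classical $\varepsilon$-quadratic forms when also $n\ge g+4$.*

For classical forms over a completely arbitrary ring we claim only parts (1) and (3) of Theorem A.

The bounds in Theorem A are optimal, already in the setting of [BKO].

**Theorem C.** *Let $1\le i\le\nu$, $\varepsilon=\pm1$ and $d\ge2$, and put $n=d+f(i)-1$. There is a unital $\mathbb R$-algebra with involution $B$, satisfying $(\mathrm H_d)$, for which the cokernel of $\theta_n$ is not killed by $2^{\nu-i}$. When $i=\nu$,*

$$|{}_\varepsilon KQ_n(B;\mathbb Z/m)|<|{}_\varepsilon KQ_{n+p}(B;\mathbb Z/m)|<\infty .$$

Thus in degree $d+f(\nu)-1$ there need not even be an abstract periodicity isomorphism.

### Method and credits

The proof in [BKO] rests on the vanishing of a product of positive and negative Bott elements. We replace this by a sharp nilpotence statement for the Euler class of the sign representation on $K(1)$-local spectra mod $m$. That statement is a quantitative form of Tate vanishing [GS, HoS]. The way we use it resembles the "canonical vanishing" of Hahn and Wilson [HW].

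The groups in §3 go back to Adams's work on vector fields, and the relevant ring was computed in full by Balderrama [Ba]. We give a direct proof of the divisibility we need.

The examples use Karoubi's idea of stabilising so as to kill K-theory while keeping Witt groups [Ka]. We implement it by a reflected variant of the Pedersen–Weibel delooping [PW].

## 2. Results used

We use the following facts from [Sch, C1, C2, C4].

**(F1)** For each Poincaré $\infty$-category there is a natural fibre sequence $K_{hC_2}\to GW\to L$, where $L$ is the Karoubi-invariant version of L-theory. The composite $K_{hC_2}\to GW\to K^{hC_2}$ is the norm. Hence $\Phi\simeq\operatorname{fib}(L\to K^{tC_2})$.

**(F2)** The functors $L$ and $K^{tC_2}$ are localising and bordism invariant, hence so is $\Phi$. Such a functor takes shifts to suspensions: $\Phi(\mathcal C^{[1]})\simeq\Sigma\Phi(\mathcal C)$.

**(F3)** Perfect complexes over a ring with involution $A$, with the homotopy $\varepsilon$-symmetric or homotopy $\varepsilon$-quadratic structure, form a $4$-periodic Poincaré $\infty$-category. If $1/2\in A$, the two structures agree and $GW$ is Karoubi's ${}_\varepsilon KQ(A)$.

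**(F4)** On $\mathbb Z[1/2]$-linear categories with duality, the functors $K$ (with its action), $GW$ and $L$ are Morita invariant. They commute with filtered colimits and finite products. They take a duality-preserving sequence that is exact up to direct summands to a fibre sequence [Sch, §8]. For a product of rings $D\times D'$ whose involution exchanges the factors, $L=0$ and $K\simeq C_{2+}\otimes K(D)$.

We also use two facts about $K(1)$-localisation at $2$ [Bo, §4]. The first is the Mahowald–Miller telescope theorem, $v^{-1}(X/m)\simeq(L_{K(1)}X)/m$. It shows that $(\mathrm H_d)$ holds if and only if $K/m\to E$ is an isomorphism on $\pi_n$ for all $n\ge d$. In particular, $(\mathrm H_d)$ is independent of the choice of $v$.

The second is the fibre sequence

$$J\longrightarrow \widehat{KO}\xrightarrow{\psi^3-1}\widehat{KO},\qquad J=L_{K(1)}\mathbb S,\tag{3}$$

where $\widehat{KO}$ is $2$-complete real K-theory. Its homotopy groups in degrees $0,\dots,7$ modulo $8$ are $\mathbb Z_2,\mathbb Z/2,\mathbb Z/2,0,\mathbb Z_2,0,0,0$.

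## 3. Powers of the Euler class

We work in the $\infty$-category $\mathrm{Sp}^{BC_2}$ of spectra with $C_2$-action. Ordinary spectra carry the trivial action. Let $\sigma$ be the sign representation and $a\colon S^0\to S^\sigma$ its Euler class. Let $P_j=(S^{j\sigma})_{hC_2}$ be the stunted projective spectrum, which has one cell in each dimension $\ge j$. Put

$$M_k=(S^{k\sigma}\otimes\widehat{KO})^{hC_2}\simeq F(P_{-k},\widehat{KO}),\qquad J_k=(S^{k\sigma}\otimes J)^{hC_2},\qquad G_k=\pi_0M_k .$$

For $k\ge0$, the class $a^k$ defines elements of $\pi_0J_k$ and of $G_k$.

**Lemma 3.1.** *Let $i\ge1$ and $k=f(i)+1$. Then $G_k\cong\mathbb Z_2$, the class $a^k$ is $2^i$ times a generator, and $\pi_1M_k$ is killed by $2$. Moreover $M_5\simeq\Sigma^4\widehat{KO}$.*

*Proof.* Collapsing one or two bottom cells gives cofibre sequences

$$M_k\xrightarrow{a}M_{k+1}\to\Sigma^{k+1}\widehat{KO}\qquad(k\in\mathbb Z),\tag{4}$$

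$$M_k\xrightarrow{a^2}M_{k+2}\to\Sigma^{k+1}\widehat{KO}/2\qquad(k\text{ odd}).\tag{5}$$

For (5), recall that each even cell is attached to the cell below it with degree $2$.

*Odd $k$.* By the Atiyah–Segal completion theorem, $M_0$ is the free $\widehat{KO}$-module on $1$ and the sign line bundle $\lambda$. By (4), $M_{-1}$ is the fibre of the restriction $M_0\to\widehat{KO}$, so it is free on $1-\lambda$. Similarly, $M_1$ is the cofibre of the transfer $\widehat{KO}\to M_0$, which sends $1$ to $1+\lambda$. So $M_1$ is free on $a$.

The bundle $4\lambda$ is spin, and the Thom isomorphism gives $M_{k+4}\simeq\Sigma^4M_k$. Therefore

$$M_k\simeq\widehat{KO}\quad(k\equiv\pm1 \bmod 8),\qquad M_k\simeq\Sigma^4\widehat{KO}\quad(k\equiv\pm3 \bmod 8).$$

For odd $k$ it follows that $G_k\cong\mathbb Z_2$, that $\pi_{-1}M_k=0$, and that $2\pi_1M_k=0$.

By (5), the cokernel of $a^2\colon G_k\to G_{k+2}$ is then $\pi_{-k-1}(\widehat{KO}/2)$. For $k\equiv1,3,5,7\pmod 8$ this group has order $1,2,4,2$ respectively. Since $a$ generates $G_1$, the subgroup $\mathbb Z_2a^k\subset G_k$ has index

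$$2^{4r+1},\quad 2^{4r+3},\quad 2^{4r+4}\qquad\text{for}\qquad k=8r+5,\quad 8r+7,\quad 8r+9 .$$

These are the cases $i=4r+1$, $4r+3$ and $4r+4$.

*The case $i=4r+2$, $k=8r+6$.* We have $M_{k-1}\simeq\Sigma^4\widehat{KO}$, so $\pi_1M_{k-1}=\pi_{-1}M_{k-1}=0$. Also $\pi_{1-k}\widehat{KO}=0$ and $\pi_{-k}\widehat{KO}=\mathbb Z/2$. By (4), $\pi_1M_k=0$, and $G_{k-1}$ is a subgroup of index $2$ in $G_k$.

Since $\pi_{-k-1}\widehat{KO}=\mathbb Z/2$, the image of $G_k$ in $G_{k+1}$ has index at most $2$. By the odd case, $G_{k-1}$ injects into $G_{k+1}$ with index $4$. If $G_k\to G_{k+1}$ had a nonzero kernel, that kernel would be a complement to $G_{k-1}$, and the two images would coincide. So $G_k\to G_{k+1}$ is injective and $G_k\cong\mathbb Z_2$. The index of $\mathbb Z_2a^k$ is $2\cdot2^{4r+1}$. ∎

**Lemma 3.2.** *For $i\ge 1$ and $k=f(i)+1$, the class $a^k\in\pi_0J_k$ is divisible by $2^i$. Moreover $\pi_1J_5=0$.*

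*Proof.* From (3) we obtain the exact sequence

$$\pi_1M_k\to\pi_0J_k\to G_k\xrightarrow{\psi^3-1}G_k .$$

The last map is an endomorphism of $\mathbb Z_2$ that kills the nonzero element $a^k$, so it is zero. Thus $\pi_0J_k\to G_k$ is onto, and its kernel is killed by $2$.

For $k=5$ we have $\pi_1M_5=\pi_2M_5=0$. Hence $\pi_1J_5=0$ and $\pi_0J_5\cong G_5$. In particular $a^5=2x$ for some $x\in\pi_0J_5$.

For general $i$, put $y=a^{k-5}x$, so that $2y=a^k$. As $G_k$ is torsion-free, the image of $y$ in $G_k$ is divisible by $2^{i-1}$. Choose $z\in\pi_0J_k$ such that $y-2^{i-1}z$ maps to zero in $G_k$. This difference is killed by $2$, so $a^k=2y=2^iz$. ∎

Let $W_k=\Sigma^\infty S(k\sigma)_+$, where $S(k\sigma)$ is the unit sphere. It has one free $C_2$-cell in each dimension $0,\dots,k-1$, and there is a cofibre sequence

$$W_k\xrightarrow{\ \rho\ }\mathbb S\xrightarrow{a^k}S^{k\sigma}.$$

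**Proposition 3.3.** *Let $1\le i\le\nu$ and $k=f(i)+1$. For $X\in\mathrm{Sp}^{BC_2}$ put $E_X=(L_{K(1)}X)/m$. There is an equivariant map $s\colon E_X\to W_k\otimes E_X$, natural in $X$, with $(\rho\otimes1)\circ s\simeq2^{\nu-i}\cdot\mathrm{id}$.*

*Proof.* Write $a^k=2^iz$ with $z\colon\mathbb S\to S^{k\sigma}\otimes J$. Consider the equivariant map

$$2^{\nu-i}a^k\otimes\mathrm{id}\simeq z\otimes(m\cdot\mathrm{id})\colon\ \mathbb S/m\to S^{k\sigma}\otimes J\otimes\mathbb S/m .$$

If $\nu\ge2$, this map is null, because $m\cdot\mathrm{id}_{\mathbb S/m}$ is null. If $\nu=1$, then $k=5$, and $2\cdot\mathrm{id}_{\mathbb S/2}$ is the composite $\mathbb S/2\to S^1\xrightarrow{\eta}S^0\to\mathbb S/2$. (See [AT] for both facts.) In that case the map factors through $\eta z\in\pi_1J_5=0$, so it is again null.

Therefore $2^{\nu-i}$ times the unit map $\mathbb S/m\to J\otimes\mathbb S/m$ lifts to $W_k\otimes J\otimes\mathbb S/m$. Fix such a lift. Tensor it with $L_{K(1)}X$ and compose with the natural action $J\otimes L_{K(1)}X\to L_{K(1)}X$. This gives $s$. ∎

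Taking $i=\nu$ shows that $E_X$ is a retract of $W_k\otimes E_X$. The latter is a finite extension of induced objects, so the norm $(E_X)_{hC_2}\to E_X^{hC_2}$ is an equivalence.

## 4. Splitting and periodicity

**Proposition 4.1.** *Let $X\in\mathrm{Sp}^{BC_2}$, $Y=X/m$ and $E=E_X$. Suppose that $Y\to E$ is an isomorphism on $\pi_n$ for $n\ge d$.*

1. *The map $Y^{hC_2}\to E^{hC_2}$ is an isomorphism on $\pi_n$ for $n\ge d$.*
2. *Let $1\le i\le\nu$ and $N=d+f(i)$. There is a natural map $t\colon\tau_{\ge N}(E^{hC_2})\to Y_{hC_2}$ whose composite with $Y_{hC_2}\xrightarrow{\mathrm{Nm}}Y^{hC_2}\to E^{hC_2}$ is $2^{\nu-i}$ times the canonical map.*

*Proof.* Put $Y'=\tau_{\ge d}Y\simeq\tau_{\ge d}E$. The cofibres of $Y'\to Y$ and $Y'\to E$ have homotopy only in degrees $\le d-1$, and so do their homotopy fixed points. This proves (1).

For (2), let $k=f(i)+1$ and consider

$$c\colon(W_k\otimes Y')_{hC_2}\longrightarrow(W_k\otimes E)_{hC_2}\xrightarrow[\simeq]{\mathrm{Nm}}(W_k\otimes E)^{hC_2}.$$

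The cofibre of $c$ is $(W_k\otimes\tau_{<d}E)_{hC_2}$. The cells of $W_k$ give it a finite filtration with quotients $\Sigma^r\tau_{<d}E$ for $0\le r\le f(i)$. Its homotopy therefore lies in degrees $\le N-1$. So $c$ induces an equivalence on $\tau_{\ge N}$.

Define $t$ as the composite

$$\tau_{\ge N}(E^{hC_2})\xrightarrow{s}\tau_{\ge N}\big((W_k\otimes E)^{hC_2}\big)\xrightarrow{c^{-1}}\tau_{\ge N}\big((W_k\otimes Y')_{hC_2}\big)\xrightarrow{\rho}Y'_{hC_2}\to Y_{hC_2}.$$

By naturality of the norm, its composite into $E^{hC_2}$ is induced by $(\rho\otimes1)\circ s\simeq2^{\nu-i}$. ∎

**Proof of Theorem A.** Apply Proposition 4.1 to $X=K$. By (F1), the norm factors through $GW/m$. Composing $t$ with the hyperbolic map therefore gives

$$t'\colon\tau_{\ge d+f(i)}(E^{hC_2})\to GW/m,\qquad \theta_n\circ t'_*=2^{\nu-i}\quad\text{for } n\ge d+f(i).$$

This proves (3).

For $i=\nu$, the map $t'_*$ is a natural section of $\theta_n$ for all $n\ge N$. By Proposition 4.1(1), we may identify $\theta_n$ for $n\ge d$ with the map on $\pi_n$ induced by the second arrow of the fibre sequence

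$$\Phi/m\to GW/m\to K^{hC_2}/m .\tag{6}$$

The long exact sequence of (6) now gives (1). It also shows that $t'$ and the map $\Phi/m\to GW/m$ induce an equivalence

$$\tau_{\ge N}(\Phi/m)\oplus\tau_{\ge N}(E^{hC_2})\simeq\tau_{\ge N}(GW/m).$$

The Adams map gives an equivariant equivalence $\Sigma^pE\simeq E$, so $\Sigma^pE^{hC_2}\simeq E^{hC_2}$. If $\mathcal C$ is $4$-periodic, then $\Sigma^4\Phi\simeq\Phi$ by (F2). Since $4$ divides $p$, part (2) follows. ∎

**Proof of Corollary B.** Part (2) and the periodicity in part (1) follow from Theorem A(2) and (F3).

For the rest of part (1), note that the target of $\theta^+$ is $\pi_n\big(v^{-1}GW/m\big)$. The spectrum $\Phi$ is $K(1)$-acyclic at $2$ by [La, §1]. Indeed, $L$ and $K^{tC_2}$ are modules over the symmetric L-theory of $\mathbb Z$, which is $2$-locally an $H\mathbb Z$-algebra. Hence

$$v^{-1}GW/m\simeq v^{-1}(K^{hC_2}/m)\simeq E^{hC_2},$$

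the second equivalence coming from Proposition 4.1(1). This identifies $\theta^+$ with $\theta_n$. So $\theta^+$ is split surjective in degrees $n$ and $n+1$, and the exact sequence (1) reduces to the split exact sequence (2).

For part (3), let $\mathrm{gs}$ and $\mathrm{gq}$ denote the genuine symmetric and genuine quadratic structures, and $\mathrm s$ the homotopy symmetric one. By [HeS], the classical Grothendieck–Witt spectra are the connective covers of $GW^{\mathrm{gs}}$ and $GW^{\mathrm{gq}}$. These connective covers are the same for the ordinary and the Karoubi-invariant theories [C4]. For mod $m$ groups in degrees $\ge1$ we may therefore use the ordinary theories.

By [C3, Theorem 6], $L_r^{\mathrm{gs}}\to L_r^{\mathrm s}$ is injective for $r\ge g-2$ and bijective for $r\ge g-1$. The fibre of $GW^{\mathrm{gs}}\to GW^{\mathrm s}$ is the fibre of this map of L-spectra, so it has no homotopy in degrees $\ge g-2$. Hence $GW^{\mathrm{gs}}/m\to GW^{\mathrm s}/m$ is an isomorphism on homotopy in degrees $\ge g$.

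The same theorem says that $L_r^{\mathrm{gq}}\to L_r^{\mathrm{gs}}$ is injective for $r\ge g+2$ and bijective for $r\ge g+3$. Hence $GW^{\mathrm{gq}}/m\to GW^{\mathrm{gs}}/m$ is an isomorphism on homotopy in degrees $\ge g+4$. Now apply part (2). ∎

## 5. Rings with prescribed K-theory and no L-theory

In this section all rings are $\mathbb R$-algebras with involution, and $\varepsilon=1$. The letter $F$ stands for any of $K$ (with its action), $GW$ and $L$. Homomorphisms need not preserve units.

Call a ring $I$ *locally unital* if $I=\bigcup_r e_rIe_r$ for an increasing sequence of self-adjoint idempotents $e_r\in I$. We define $F(I)$ using the category with duality of direct summands of finite sums of the modules $e_rI$. Thus $F(I)=\operatorname{colim}_rF(e_rIe_r)$.

The next two lemmas are standard in substance.

**Lemma 5.1.** *Let $R$ be unital, and let $I\subset R$ be a locally unital two-sided ideal stable under the involution. Then $F(I)\to F(R)\to F(R/I)$ is a fibre sequence.*

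*Proof.* The right module $I=\bigcup e_rR$ is flat, and $I^2=I$. Hence $R/I\otimes^{\mathbb L}_RR/I\simeq R/I$. So $D(R)\to D(R/I)$ is a localisation, and its kernel is generated by the compact objects $e_rR$.

We have $\operatorname{Hom}_R(e_rR,e_sR)=e_sIe_r$. By the Neeman–Thomason theorem [Ne], the sequence $\operatorname{Perf}(I)\to\operatorname{Perf}(R)\to\operatorname{Perf}(R/I)$ is exact up to summands. It preserves dualities, so (F4) applies. ∎

**Lemma 5.2.** *For every locally unital $Q$ there is a unital ring $SQ$ with $F(SQ)\simeq\Sigma F(Q)$.*

*Proof.* Let $\Gamma$ be the ring of row- and column-finite matrices indexed by $\mathbb N\times\mathbb N$ whose entry in position $((r,s),(r',s'))$ lies in $e_rQe_{r'}$. Give it the conjugate transpose involution. It is unital, the unit being the diagonal matrix with entries $e_r$.

A bijection $\mathbb N\cong\mathbb N\times\mathbb N$ in the index $s$ defines an endomorphism $\varphi(x)=x\oplus x\oplus\cdots$ of $\Gamma$. A permutation matrix conjugates $\mathrm{id}\oplus\varphi$ to $\varphi$. Thus $\mathrm{id}+\varphi_*=\varphi_*$ on $\pi_*F(\Gamma)$, and $F(\Gamma)=0$.

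The matrices with finitely many nonzero entries form a locally unital ideal of $\Gamma$. This ideal is Morita equivalent to $Q$, compatibly with duality. Let $SQ$ be the quotient by it, and apply Lemma 5.1. ∎

For a ring $A$, let $\mathsf MA$ be the ring of $\mathbb Z\times\mathbb Z$ matrices over $A$ with finitely many nonzero entries. For unital $A$, let $TA$ consist of the row- and column-finite $\mathbb Z\times\mathbb Z$ matrices that, up to an element of $\mathsf MA$, are block diagonal for the partition $\mathbb Z=\mathbb Z_{\ge0}\sqcup\mathbb Z_{<0}$. This is a unital ring containing $\mathsf MA$ as an ideal. Give both rings the *reflected* involution

$$(x^*)_{r,s}=\overline{x_{-s,-r}} .$$

It preserves $TA$, because row $0$ and column $0$ have only finitely many nonzero entries. Placing an element in position $(0,0)$ gives an involution-preserving homomorphism $\iota\colon A\to TA$.

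**Lemma 5.3.** *The map $\iota$ is an equivalence on $L$ and is zero on K-groups. There is an equivariant equivalence $K(TA)\simeq S^\sigma\otimes K(A)$.*

*Proof.* The ideal $\mathsf MA$ is locally unital, using the identity matrices on the intervals $[-r,r]$. By Morita invariance, $F(A)\simeq F(\mathsf MA)$.

Let $CA$ be the ring of row- and column-finite matrices indexed by $\mathbb Z_{\ge0}$, and let $D$ be its quotient by the finite matrices. Then $TA/\mathsf MA=D\times D'$, where $D'$ comes from the negative block. The involution exchanges the two factors. By (F4) and Lemma 5.1, $\iota$ is an equivalence on $L$, and there is an equivariant cofibre sequence

$$C_{2+}\otimes\Sigma^{-1}K(D)\xrightarrow{\ \partial\ }K(A)\xrightarrow{\ \iota\ }K(TA).$$

By adjunction, $\partial$ is determined by its non-equivariant restriction to the summand $\Sigma^{-1}K(D)$. By naturality for the inclusion $CA\subset TA$, this restriction is the boundary map for the quotient $CA\to D$. It is an equivalence, since $K(CA)=0$ by the swindle used in Lemma 5.2.

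So $\partial$ is equivalent to the fold map $C_{2+}\otimes K(A)\to K(A)$. Hence $\iota$ is equivalent to $a\colon K(A)\to S^\sigma\otimes K(A)$, which is null on underlying spectra. ∎

**Proposition 5.4.** *For every unital $A$ there is a unital ring $B$ with $L(B)=0$ and an equivariant equivalence $K(B)\simeq\Sigma^2K(A)$. Consequently $GW(B)\simeq\Sigma^2K(A)_{hC_2}$.*

*Proof.* If $I$ is an ideal of $R$, then $\mathsf MI$ is an ideal of $TR$. Hence the iterate $\mathsf M^rA$ is an involution-stable ideal of $T^rA$. It is the ring of finite matrices over $A$ indexed by $\mathbb Z^r$. So it is locally unital, and the corner inclusion gives $F(A)\simeq F(\mathsf M^rA)$.

The map $\iota\colon T^rA\to T^{r+1}A$ identifies $Q_r=T^rA/\mathsf M^rA$ with the corner of $Q_{r+1}$ cut out by a self-adjoint idempotent. Therefore $Q=\operatorname{colim}_rQ_r$ is locally unital. Lemma 5.1 and passage to the colimit give a fibre sequence

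$$F(A)\to\operatorname{colim}_rF(T^rA)\to F(Q).$$

By Lemma 5.3, the first map is an equivalence for $F=L$, and the middle term vanishes for $F=K$. Thus $L(Q)=0$, and $K(Q)\simeq\Sigma K(A)$ equivariantly. Take $B=SQ$. The last assertion follows from (F1). ∎

## 6. Proof of Theorem C

We first treat $\varepsilon=1$ and one value of $d$. Choose $j\in\{0,2,3\}$ with $f(i)+j\equiv0\pmod4$, and put

$$d=j-1,\qquad u=f(i)+j-4,\qquad n=u+2=d+f(i)-1 .$$

Let $B$ be the ring given by Proposition 5.4 for $A=T^j\mathbb R$, where $\mathbb R$ has the trivial involution.

**Step 1: the spectra of $B$.** The spectrum $K(\mathbb R)$ is connective, and by Suslin's theorem [Su] the comparison map $K(\mathbb R)\to ko$ is an equivalence mod $m$. This map is equivariant for the duality actions.

The action on $ko$ is trivial. Indeed, the topological groupoid of real vector spaces is equivalent to that of Euclidean spaces and isometries. There the inner product trivialises the duality, compatibly with direct sums.

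Lemma 5.3 and Proposition 5.4 now give

$$K(B)/m\simeq\Sigma^2S^{j\sigma}\otimes ko/m,\qquad E\simeq\Sigma^2S^{j\sigma}\otimes KO/m,\qquad GW(B)/m\simeq\Sigma^2(ko\otimes P_j)/m .$$

The map $ko/m\to KO/m$ is an isomorphism on $\pi_r$ for $r\ge-3$. This holds because $\pi_rKO=0$ for $r=-1,-2,-3$ and $\pi_{-4}KO$ is torsion-free. Hence $B$ satisfies $(\mathrm H_d)$ with $d=-3+j+2=j-1$.

The norm of $E$ is an equivalence, as noted after Proposition 3.3. So $\theta_n$ is identified with the natural map

$$\pi_u\big((ko\otimes P_j)/m\big)\to\pi_u\big((KO\otimes P_j)/m\big).\tag{7}$$

**Step 2: $ko_{u-1}(P_j)$ has order at most $2^{i-1}$.** In the Atiyah–Hirzebruch spectral sequence, the terms of total degree $u-1$ are

$$H_{u-1-r}(P_j;\pi_rko),\qquad 0\le r\le u-1-j=f(i)-5 .$$

Each has order at most $2$. This is clear when $\pi_rko=\mathbb Z/2$. When $\pi_rko=\mathbb Z$, the degree $u-1-r$ is odd, and the integral homology of $P_j$ in odd degrees $\ge j$ is $\mathbb Z/2$.

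For $r\ge0$, the group $\pi_rko$ is nonzero exactly when $r+4\equiv0,4,5,6\pmod8$. By the definition of $f$, there are exactly $i-1$ such $r$ with $r+4<f(i)$. This proves the bound.

**Step 3: $KO_{u-1}(P_j)$ contains $\mathbb Z/2^\infty$.** Since $4$ divides $u$, we have $\widetilde{KO}_{u-1}(\mathbb{RP}^\infty)\cong\mathbb Z/2^\infty$ (see for example [BG]). This group is a summand of $KO_{u-1}(P_0)$. The collapse map $P_0\to P_j$ has a finite spectrum as its fibre, so its kernel on $KO_{u-1}$ is finitely generated. The image of $\mathbb Z/2^\infty$ is therefore again isomorphic to $\mathbb Z/2^\infty$.

**Step 4: the cokernel.** For any spectrum $Z$, the Bockstein maps $\pi_u(Z/m)$ naturally onto the $m$-torsion of $\pi_{u-1}Z$. By Step 2, the cokernel of (7) therefore surjects onto the quotient of the $m$-torsion of $KO_{u-1}(P_j)$ by a subgroup of order at most $2^{i-1}$. By Step 3, this $m$-torsion contains an element of order $2^\nu$. Its image in the quotient has order at least $2^{\nu-i+1}$. So $2^{\nu-i}$ does not kill $\operatorname{coker}\theta_n$.

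**Step 5: failure of periodicity.** Let $i=\nu$, so that $\theta_n$ is not surjective. All groups $GW_r(B;\mathbb Z/m)$ are finite, because $ko\otimes P_j$ has finitely generated homotopy groups.

Theorem A(1) applies in degree $n+p$. Both $\Phi$ and $E^{hC_2}$ are $p$-periodic, so

$$|GW_{n+p}(B;\mathbb Z/m)|=|\pi_n(\Phi/m)|\cdot|\pi_nE^{hC_2}| .$$

In particular, both factors on the right are finite. Since $n\ge d$, the sequence (6) and Proposition 4.1(1) give

$$|GW_n(B;\mathbb Z/m)|\le|\pi_n(\Phi/m)|\cdot|\operatorname{im}\theta_n|<|GW_{n+p}(B;\mathbb Z/m)| .$$

**Step 6: other $d$ and $\varepsilon$.** Replacing $B$ by $SB$ suspends all the spectra, and so raises $d$ and $n$ by one. As $j-1\le2$, every $d\ge2$ is reached.

For $\varepsilon=-1$, replace $B$ by its ring of $2\times2$ matrices with the involution $x\mapsto w\,\bar x^{\,t}w^{-1}$, where $w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Morita equivalence identifies skew-hermitian forms over this ring with hermitian forms over $B$. ∎
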